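\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Nonexistence of perfect aspherical lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no rotationally symmetric system of finitely many smooth lenses forms a real stigmatic image of a surface, however small the field and the aperture around the axis. The object may be plane, curved or at infinity, and the faces and refractive indices are arbitrary. We also show that the order to which the aberrations of $k$ faces can be corrected is bounded in terms of $k$ alone.
\end{abstract}
\maketitle

\section{Introduction}

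Can finitely many aspherical faces form a perfectly sharp real image of an extended object? We prove that for rotationally symmetric lenses the answer is no.

Write points of space as $(x,z)$, $x\in\mathbb R^2$. A \emph{system} consists of smooth refracting surfaces $S_j=\{z=h_j(|x|^2)\}$, $1\le j\le k$, met in this order and separating homogeneous media with indices $n_0,\dots,n_k>0$, $n_{j-1}\ne n_j$. The object $S_0$ and the image $S_{k+1}$ are surfaces of the same form. A ray near the axis meets $S_j$ at $P_j$ and leaves it with momentum $p_j$, $|p_j|=n_j$. Rays are prolonged backwards when necessary, so virtual objects and images are allowed. The signed optical length is
\[
V=\sum_{j=0}^k p_j\cdot(P_{j+1}-P_j),
\]
and $V>0$ for a real image of a real object. The system is \emph{stigmatic to order $N$} if $P_{k+1}$ is a function of $P_0$ alone, up to terms of degree greater than $N$ in the deviation of the incident ray from the axis. For an object at infinity, $P_0$ is replaced by $p_0$.

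\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] If a system is stigmatic to all orders for an object surface $S_0$, then the Taylor series of $V$ vanishes. In particular, it does not form a real image of a real object.
\item[(b)] No system is stigmatic to all orders for an object at infinity.
\item[(c)] For each $k$ there is $N(k)$ such that no system with $k$ surfaces is stigmatic to order $N(k)$, if $V\neq0$ on the axis or the object is at infinity.
\end{enumerate}
\end{theorem}

The known exact designs control fewer rays. Guti\'errez and Sabra \cite{GS} construct lenses realizing a prescribed map between plane domains when one ray leaves each object point. Lenses focusing all rays from one point are constructed in \cite{FM,Gu}. Two aspherical faces can also satisfy the sine condition \cite{WW}, and the simultaneous multiple surface method treats a few object points \cite{WMB,Du}. Numerical evidence for an obstruction with two mirrors and three points is given in \cite{HRW}.

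A lens that images one whole surface sharply is called perfect in \cite{Wa}. The classical theorems of Maxwell and Carath\'eodory \cite[Section 4.2]{BW} rest on Fermat's principle alone. They cannot exclude such a lens, because media with variable index, such as the fish-eye and the Luneburg lens, do form real sharp images; see \cite{Ty}. For finitely many homogeneous media the question is discussed in \cite{WMB}, and to our knowledge it has remained open. The problem is overdetermined, since the faces depend on fewer variables than the rays; compare \cite{PTT}. This count proves nothing, however: the aplanatic sphere forms a sharp virtual image.

Our proof uses the square root in Snell's law. We show that, after obvious cancellations among planes and concentric spheres, the sign of each root can be changed without changing anything earlier on the ray. Sharp imaging is an identity, so it would survive this change, and a direct calculation shows that it does not. Complex and isotropic rays were used by Glutsyuk \cite{Gl} for Ivrii's conjecture on periodic billiard orbits, a related rigidity problem for mirrors. Its planar case is the subject of the preprint \cite{Iv}, which is not used here. Lemma \ref{mirror} adapts an identity of Bialy and Mironov \cite{BM} and is related to Berger's theorem on caustics \cite{Be}. Section \ref{sec:alg} is in the spirit of Ritt \cite{Ri}, and Section \ref{sec:trans} uses differentials in the manner of Ax \cite{Ax}.

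Section \ref{sec:snell} writes Snell's law in invariant coordinates, and Section \ref{sec:complexes} studies the families of rays along which refraction branches. Signs are changed in Section \ref{sec:alg} for algebraic faces. Section \ref{sec:flip} shows that a change of sign destroys the image. Section \ref{sec:trans} treats general faces, and Section \ref{sec:proof} proves Theorem \ref{main} and gives examples.

\section{Snell's law for rotationally symmetric systems}\label{sec:snell}

We replace each $h_j$ by its Taylor series. Quantities invariant under $O(2)$ are then formal series in three invariants of the incident ray. Let $\cF$ be an algebraically closed differential extension of the fraction field of these series, with constants $\C$, in which every integrable linear system has a full set of solutions. It is obtained by iterating algebraic closures and Picard--Vessiot extensions \cite[Appendix D]{PS}. A \emph{derivation} is an $\cF$-linear combination of the three partial derivatives.

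Set $\rho=|x|^2$ and $w=\rho+z^2$, and record the point where the ray meets a surface as $P=(z,\rho)\in\cF^2$. The elements of $\cF$ whose gradient is a multiple of that of $\rho$ form an algebraically closed field $\cK(P)$. Two points $P,R$ are \emph{linked} if $\cK(P)=\cK(R)$. Otherwise some derivation kills $\cK(R)$ but not $P$, and by the Wronskian criterion the two fields are linearly disjoint over the constants. In a system stigmatic to all orders, $P_{k+1}$ is linked to $P_0$ by symmetry. For an object at infinity, it is linked in the same sense to the axial component of $p_0$.

\subsection{Rays}
A line with momentum $p=(q,\zeta)$, $|p|=n$, has equation
\[
\rho=Q(z)=Az^2+2Bz+C,\quad\text{or}\quad w=az^2+2Bz+C,\qquad a=A+1=n^2/\zeta^2 .
\]
Its squared angular momenta about the axis and about the origin are
\[
J^2=\zeta^2(AC-B^2),\qquad m^2=J^2+\zeta^2C .
\]
The space of rays $\cR$ is $\C^3$ with coordinates $(\zeta,\zeta^2B,m^2)$. On it $n^2J^2=(n^2-\zeta^2)m^2-(\zeta^2B)^2$. Its function field is $L=\C(\zeta,B,C)\subset\cF$. Subscripts $-$ and $+$ refer to incident and emergent rays.

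\subsection{Aspheres}
Planes and spheres are straight lines in the $(z,w)$ plane. Any other surface $S$ is an \emph{asphere}. Let $P=(z,\rho)$ be its point of incidence. Put $K=\C(z,\rho)$ if $S$ is algebraic, and $K=\cK(P)$ if it is transcendental. With primes for $d/dz$, we have $\rho'\ne0$ and $w''\neq0$. Define
\[
\psi=\rho+\rho'^2/4,\qquad y=Q'(z)-\rho',\qquad c=\zeta y/2,\qquad \xi=\zeta\psi+c\rho'/2,\qquad I=c^2 .
\]
Then $\psi'=\rho'w''/2\ne0$. Up to factors depending on $P$, $c$ and $\xi$ are the normal and meridional components of $p$, and
\begin{equation}\label{pyth}
\xi^2+\rho c^2=\psi\,(n^2\rho-J^2).
\end{equation}
Snell's law says that $\xi$ and $J^2$ are conserved, so
\[
I_+=I_-+\delta\psi,\qquad \delta=n_+^2-n_-^2 .
\]
The field of the asphere is $E=K(\xi,c_-,c_+)$, and its \emph{flip} is the automorphism $c_+\mapsto-c_+$.

The rays through $P$ in one medium form an affine plane over $K$ with coordinates $(\xi,c)$, called the \emph{fiber}. Reflection in $S$ is $\sigma(\xi,c)=(\xi,-c)$. If a star denotes the reflected ray, then
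\begin{equation}\label{refl}
\frac1y+\frac1{y^*}=-\frac{\rho'}{2\psi},\qquad \zeta^*y^*=-\zeta y .
\end{equation}
With $r=x\cdot q+z\zeta$ we have $\zeta^2B=\zeta r-n^2z$ and $m^2=n^2w-r^2$. The Jacobian of these two functions in $(z,r)$ is $2n^2c$. Hence a squarefree polynomial on $\cR$ restricts to a polynomial on the fiber whose zeros off $c=0$ are simple.

An algebraic asphere meets a generic ray in $d\geq2$ points. We have $d=2$ exactly for the \emph{quadrics} $\rho=\alpha z^2+2\beta z+\gamma$ with $\alpha\ne-1$. Here $\kappa=\beta^2-\alpha\gamma\ne0$, because $S$ is smooth on the axis. For quadrics, and also for spheres ($\alpha=-1$),
\begin{align}
\psi&=(1+\alpha)\rho+\kappa,\qquad I=\zeta^2\left[(B-\beta)^2-(A-\alpha)(C-\gamma)\right],\label{quad}\\
I+J^2&=\zeta^2(\alpha C-2\beta B+\kappa-\gamma)+\gamma n^2.\label{quad2}
\end{align}

\subsection{Groups of planes}
Consecutive planes conserve $q$. Let $\nu_i$ be the distinct indices involved and $\zeta_i=\sqrt{\nu_i^2-|q|^2}$. Follow the ray from the point $z=0$ of the incident line to the point $z=0$ of the emergent line. Let $t_i$ be the signed thickness crossed with index $\nu_i$, so $\sum t_i=0$. Then $x$ changes by $q\sum t_i/\zeta_i$, the optical length is $\sum t_i\nu_i^2/\zeta_i$, and
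\begin{equation}\label{plane}
Q_+(z)=Q_-(\lambda z+\mu),\qquad \lambda=\zeta_-/\zeta_+,\qquad \mu=\zeta_-\sum t_i/\zeta_i .
\end{equation}
The group is \emph{trivial} if $n_-=n_+$ and all $t_i=0$; it then acts as the identity. Otherwise $\lambda,\mu$ are algebraic functions of $A$, not both constant. On every branch they are power series in $a$:
\begin{equation}\label{branch}
\lambda=\pm1+O(a),\qquad \mu=\mu_0+O(a).
\end{equation}
The field $E$ of the group is generated by $L_-$, $\zeta_+$ and the $\zeta_i$ with $t_i\ne0$.

\begin{lemma}\label{pencil}
Let $P,R$ be linked points separated by a nontrivial plane group or by nothing. Then the optical length between them is zero. In the first case both lie on planes, and in the second $P=R$.
\end{lemma}
\begin{proof}
Let $\tilde t_i\in\cK(P)$ be the thicknesses crossed between $P$ and $R$, and $\tau=\sum\tilde t_i/\zeta_i$. Then $\rho_R=\rho+2\tau\,x\cdot q+\tau^2|q|^2$. The quantities $\rho,x\cdot q,\zeta$ at $P$ are coordinates, and neither $\rho_R$ nor $\tau$ depends on the second. So $\tau=0$. The $1/\zeta_i$ are linearly independent over $\cK(P)$, so all $\tilde t_i=0$. The assertions follow, since $\tilde t_i$ is obtained from $t_i$ by subtracting $z_P$ if $\nu_i=n_-$ and adding $z_R$ if $\nu_i=n_+$.
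\end{proof}

\subsection{Groups of concentric spheres}
Put the origin at the center. Then $m$ and the plane through the ray and the origin are conserved. Let $u=p/n$, and let $v$ be the unit vector towards the point of the ray closest to the origin. Set $e=v_z+iu_z$ and $\bar e=v_z-iu_z$. Then
\begin{equation}\label{ecoord}
e\bar e=1-J^2/m^2,\qquad a=u_z^{-2},\qquad B=-amv_z/n,\qquad C=a(m^2-J^2)/n^2 .
\end{equation}
So $L(m)=\C(m,J^2,e)$, and $m\mapsto-m$ takes $e$ to $-\bar e$.

At a point of a sphere of radius $b/n$ we have $r=\pm\sqrt{b^2-m^2}$. With $\omega=(m+ir)/b$, the real and imaginary parts of $(v+iu)/\omega$ are the unit normal and the tangential direction of the ray. So $e/\omega$ is conserved by refraction, and $z$ is a constant multiple of $e/\omega+\bar e\omega$.

Let $b_i$ be the distinct values of $b$ in the group, $r_i=\sqrt{b_i^2-m^2}$ and $\omega_i=(m+ir_i)/b_i$. Since $r$ keeps its sign at each refraction,
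\begin{equation}\label{sphere}
e_+=e_-\prod\omega_i^{k_i},\qquad k_i\in\mathbb Z,\qquad\sum k_i=0 .
\end{equation}
The optical length between the closest points of the incident and emergent lines is $-\sum k_ir_i$.

The group is \emph{trivial} if all $k_i=0$. It then acts as the dilation by $n_-/n_+$, with optical length zero between each point and its image. Otherwise we keep only the $r_i$ with $k_i\neq0$ and call them the \emph{roots} of the group. They generate its field $E$ over $L_-$, and also over $L_+$. A \emph{flip} fixes $L_-$ and changes the sign of one root $r_i$; it multiplies $e_+$ by $\omega_i^{-2k_i}$.

A \emph{degree} will mean the negative of a valuation trivial on the constants. From \eqref{ecoord} we obtain the following.

\begin{lemma}\label{deep}
If $\deg m=1$, $\deg J^2\le2$ and $\deg e=N>1$, then $\deg a=-2N$, $\deg B=1-N$, and $C/B^2$ has the same residue as $J^2/m^2-1$.
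\end{lemma}

\subsection{Reduced systems}
We split a system into \emph{elements}: single aspheres, maximal groups of consecutive planes, and maximal groups of consecutive concentric spheres. It is \emph{reduced} if consecutive surfaces are distinct and no group is trivial. We write $E_1,\dots,E_\ell$ for the elements and also for their fields. The field $E_j$ contains the fields $L_{j-1}$ and $L_j$ of its incident and emergent rays. Put $F_0=L_0$ and $F_j=E_1\cdots E_j$.

\section{Complexes of rays}\label{sec:complexes}

A \emph{complex} is an irreducible surface in $\cR$. We use the same name for a surface in the $(a,B,C)$ space and for the components of its preimage in $\cR$. A complex is \emph{directional} if $\zeta$ is constant on it, and a \emph{pencil} if it is given by $Q(z_0)=\rho_0$. For an algebraic asphere or a sphere $S$, let $\Gamma_\theta(S)$ consist of the rays with $c^2=\theta\psi$ at some point of $S$, where $\theta$ is a constant. The \emph{tangent complex} $\Gamma_0(S)$ is the dual surface of the curve $(1:z:z^2:\rho)$, so it determines that curve. A \emph{transport} of a complex is its image or preimage under a branch of a nontrivial plane group.

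\begin{lemma}\label{transport}
A transport of a tangent complex or of a pencil is not a tangent complex.
\end{lemma}
\begin{proof}
Let $Q$ be tangent to $S$ at $z_1$. Suppose that $\tilde Q(z)=Q(\lambda z+\mu)$ is tangent to a fixed curve, or passes through a fixed point, at $z_2$. For variations within $\Gamma_0(S)$ we have $\dot Q(z_1)=0$ and
\[
\dot Q(\lambda z_2+\mu)+Q'(\lambda z_2+\mu)(\lambda_Az_2+\mu_A)\dot A=0 .
\]
Taking $\dot A=0$ gives $\lambda z_2+\mu=z_1$. Since $Q'(z_1)=\rho'\neq0$, we then get $\lambda_A(z_1-\mu)+\lambda\mu_A=0$. But $z_1$ and $A$ are independent on $\Gamma_0(S)$, so $\lambda$ and $\mu$ are constant, a contradiction.
\end{proof}

The next two lemmas use the ray with coefficient $a$ through the points of $S$ with abscissas $z$ and $z+\epsilon$. The values of $y$ at these points are $y_0-a\epsilon$ and $-(y_1-a\epsilon)$, where, in $K[[\epsilon]]$,
\begin{equation}\label{chord}
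y_0=\tfrac12w''\epsilon+\tfrac16w'''\epsilon^2+O(\epsilon^3),\qquad y_1=\tfrac12w''\epsilon+\tfrac13w'''\epsilon^2+O(\epsilon^3).
\end{equation}

\begin{lemma}\label{angles}
Let $S$ be an algebraic asphere and $\theta\ne0$. A generic ray with $c^2=\theta\psi$ at $P$ does not satisfy $c^2=\theta_1\psi$, with $\theta_1$ constant, at another point $P_1$ of $S$.
\end{lemma}
\begin{proof}
Suppose it does, and take $n=1$. For fixed $P$ these rays form the conic $y^2=4\theta\psi a$, whereas the rays through two fixed points form a line. So the pair $(P,P_1)$ is generic, and the equations
\[
(y_0-a\epsilon)^2=4\theta\psi(z)a,\qquad (y_1-a\epsilon)^2=4\theta_1\psi(z+\epsilon)a
\]
have a common root $a$. Up to factors $1+O(\epsilon^2)$, the roots of the first are $4\theta\psi/\epsilon^2$ and $y_0^2/(4\theta\psi)$. If $\theta_1=0$, the root of the second has order zero in $\epsilon$ and matches neither. Otherwise its roots have the same form, and comparing leading terms gives $\theta_1=\theta$.

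Equality of the large roots gives $\psi'=0$, which is false. Equality of the small roots gives $2w'''/(3w'')=\psi'/\psi$, so $w''$ is a constant multiple of $\psi^{3/2}$. From $\psi'=\rho'w''/2$ we get $\psi^{-1/2}=s+t\rho$ with constants $s$ and $t\ne0$. Therefore
\[
2\,dz=\frac{(s+t\rho)\,d\rho}{\sqrt{1-\rho(s+t\rho)^2}} .
\]
The cubic has no triple root. If it has a double root, the differential has a simple pole. If not, the differential lives on an elliptic curve and has just one pole, of order two. In neither case is its integral algebraic.
\end{proof}

\subsection{Galois groups}\label{galois}
Let $S$ be an algebraic asphere. The extension $KL/L$ is that of a generic plane section of the curve $(1:z:z^2:\rho)$. Its Galois group is the symmetric group $\mathfrak S_d$ \cite[Chapter III]{ACGH}. The inertia along $\Gamma_0(S)$ is a transposition, so adjoining $\zeta$ to $\C(a,B,C)$ does not reduce the group, and every nontrivial subextension of the Galois closure branches along $\Gamma_0(S)$. The other branch complexes are pencils or directional.

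By Lemma \ref{angles}, the $\Gamma_\theta(S)$ are distinct, and exactly one of the $d$ conjugates of $I_+$ vanishes along $\Gamma_{-\delta}(S)$, to first order. So the Galois closure of $E/L_-$ has as its group the full group $\mathfrak B_d$ of signed permutations. Its branch complexes are $\Gamma_0(S)$, $\Gamma_{-\delta}(S)$, and possibly pencils and directional ones. Each of its nontrivial subextensions branches along one of the first two.

\subsection{Traces}
The \emph{trace} of a union of complexes is the intersection, with multiplicities, of its closure in the $(a,B,C)$ space with the plane $a=0$ of isotropic rays. Points of this plane are lines in the $(z,w)$ plane. Let $S^*$ be the dual curve of an algebraic asphere $S$.

The complex $\Gamma_0(S)$ is ruled and is birationally parametrized by $(P,a)$. So its trace is $S^*$, counted once, and possibly some lines. For a quadric it is $S^*$ alone, and for a sphere it is a double line. For $\theta\ne0$, Lemma \ref{angles} shows that $\Gamma_\theta(S)$ is birationally parametrized by $(P,y)$, with $a$ proportional to $y^2$. So its trace contains $S^*$ at least twice. The trace of a pencil is a line, and that of a directional complex is empty. The trace of $J^2=\text{const}$ is the conic $C+B^2=0$, which is dual to the axis.

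For a quadric or a sphere, $a(I-sJ^2)$ cuts on $a=0$ the nonempty curve
\begin{equation}\label{conic}
\mathcal C_s:\quad (1+\alpha+s)C+(1+s)B^2-2\beta B+\beta^2-(1+\alpha)\gamma=0 .
\end{equation}
It is a nondegenerate conic exactly when $s\ne-1,-1-\alpha$.

\begin{lemma}\label{mirror}
Let $S$ be any asphere. Let $\mathcal H$ be a finite union of complexes whose preimage in the fiber is $\sigma$-invariant apart from lines $c=\text{const}$. Let $G$ be the squarefree equation of the union of $\mathcal H$ and its image under $p\mapsto-p$. Then $G\in\C[J^2,I]$ if $S$ is a quadric, and $G^2\in\C[J^2]$ otherwise.
\end{lemma}
\begin{proof}
The zero set of $G$ on the fiber is $\sigma$-invariant, so $\sigma G=\pm G$. For a quadric the sign is $+$, because elements of $L$ have even order along $c=0$.

Let $\Phi\in L$ restrict to a nonzero $\sigma$-invariant polynomial on the fiber. By \eqref{pyth}, $\Phi=c^{2\nu}\Psi$, where $\Psi\in K[\xi,J^2]$ has a nonzero restriction $\Psi_0$ to $c=0$. Let primes denote derivatives at fixed $J^2$, and set
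\[
U=(n^2\rho-J^2)w''-2n^2\psi,\qquad\text{so that}\qquad U'=(n^2\rho-J^2)w''' .
\]
On $c=0$ we have $n^2\rho-J^2=\zeta^2\psi$, and hence $U'/U=w'''/(w''-2a)$. By \eqref{chord}, the values of $c$ at the two ends of a short chord are $O(\epsilon)$ and have ratio $-(1+\epsilon U'/(3U)+O(\epsilon^2))$. Since $\Phi$ takes the same value at both ends,
\[
(\Psi_0^3U^{2\nu})'=0 .
\]

Now let $f+g\sqrt{\psi(n^2\rho-J^2)}$, with $f,g\in K[J^2]$, have derivative zero. Then $f$ and $g^2\psi(n^2\rho-J^2)$ have constant coefficients. As $n^2\rho$ is not constant, $g=0$. It follows that $\Psi_0\in\C[J^2]$ if $\nu=0$. If $\nu>0$, then $\Psi_0^3U^{2\nu}\in\C[J^2]$, so the root of $U$ as a polynomial in $J^2$ is constant. Then $U'$ vanishes at this root, so $w'''=0$ and $S$ is a quadric.

Subtracting from $\Phi$ a polynomial in $J^2$, we can make it vanish on $c=0$. If $S$ is not a quadric, the difference must be zero. For a quadric we divide the difference by $I$ and use induction on the degree in $(\xi,c)$.
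\end{proof}

\section{Changing signs when the faces are algebraic}\label{sec:alg}

In this section the system is reduced and all its surfaces are algebraic. An asphere $E_j$ is \emph{repeated} if it lies on the same algebraic curve as $E_{j-1}$; the two points of incidence are then distinct. A subextension is \emph{minimal} if it is nontrivial and has no proper nontrivial subextension.

Define $H_j=K_jL_{j-1}$ if $E_j$ is an asphere, $H_j=E_j$ if it is a spherical group, and $H_j=E_jH_{j+1}$ if it is a plane group, with $H_{\ell+1}=L_\ell$. The minimal subextensions of $H_j/L_{j-1}$ are called \emph{simple}. Reversing the direction of light, we obtain in the same way the \emph{left simple} extensions of $L_{j-1}$.

For a quadric, an \emph{admissible form} in $I_\pm$ is $I_\pm-sJ^2-t$, with $s,t\in\C$ and $s\ne-1,-1-\alpha$. For other aspheres the only admissible form is $I_\pm$ itself.

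\begin{theorem}\label{alg}
For each $j$ the following hold.
\begin{enumerate}
\item[(i)] Each flip of $E_j$ extends to an automorphism of $F_j$ fixing $F_{j-1}$.
\item[(ii)] Unless $E_j$ is a repeated quadric, each minimal subextension of $F_\ell/F_{j-1}$ is $F_{j-1}Y$ with $Y$ simple.
\item[(iii)] If $E_j$ is an asphere, each minimal subextension of $F_\ell/F_{j-1}K_j$ is generated by the square root of a product of distinct admissible forms in $I_+$.
\end{enumerate}
\end{theorem}

\subsection{Simple extensions}
Let $N_j$ be the Galois closure of the compositum of the simple extensions of $L_{j-1}$. Suppose that $E_j$ is a plane group. It branches only along directional complexes, so it is linearly disjoint from $N_{j+1}$ over $L_j$. If $Y$ is simple and not contained in $E_j$, then $YE_j=Y'E_j$ with $Y'\subset H_{j+1}$ of the same degree. Hence $E_j\subset N_j\subset E_jN_{j+1}$.

Therefore the nondirectional branch locus of a subextension of $N_j$ is the preimage, under any one branch of \eqref{plane}, of that of a subextension of $N_{j+1}$. By \eqref{branch}, this branch is an isomorphism near $a=0$, and it acts on traces through a map $z\mapsto\pm z+\mu_0$. Together with Section \ref{sec:complexes}, this gives the following facts for every type of element.

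\begin{enumerate}
\item[(S1)] The group of $N_j/L_{j-1}$ is an elementary abelian $2$-group, possibly multiplied by $\mathfrak S_d$. So each nontrivial Galois subextension contains a quadratic one.
\item[(S2)] The branch complexes of a nontrivial subextension $W$ of $N_j$ are directional, or are pencils or tangent complexes, transported if $E_j$ is a plane group. One of them, called \emph{leading}, is a (transported) tangent complex or is directional with $A\ne0$.
\item[(S3)] The trace of the branch locus of $W$ contains at most one curve that is not a line, and contains it once. A leading complex is not a level of $J^2$.
\end{enumerate}

The \emph{class} of a quadratic extension $L(\sqrt\Delta)$ is the squarefree polynomial $\Delta$. Two elements of a field are \emph{congruent} if their ratio is a square.

\begin{lemma}\label{leading}
Let $I$ belong to a quadric or sphere $S$. Suppose that a leading complex of a quadratic extension $W\subset N_j$ satisfies a nontrivial equation $\phi(J^2,I)=0$. If $S$ is a quadric, the complex is the (transported) tangent complex of a quadric. If $S$ is a sphere, then $E_j$ is a spherical group concentric with $S$.
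\end{lemma}
\begin{proof}
For fixed $A\neq0$, the functions $J^2$ and $I$ of $(B,C)$ are independent by \eqref{quad2}. So the complex is not directional.

Suppose it comes from an asphere $S_1$. Comparing traces, $S_1^*$ is, up to $z\mapsto\pm z+\mu_0$, a nondegenerate conic \eqref{conic}. So $S_1$ is a quadric. If $S$ were a sphere, $S_1$ would be a cone, which is excluded.

Suppose finally that it comes from a sphere, and put the origin at the center. If it is transported, then for fixed $\zeta$ the nondirectional branch locus consists of the rays tangent to curves $\rho=\text{const}-(z-\mu)^2/\lambda^2$. This locus is the same for all branches, so $\mu$ is too. Hence all $t_i$ vanish and $\mu=0$. In all cases the complex is therefore
\[
J^2+(\zeta^2+\delta')C=\text{const},
\]
with $\delta'=0$ exactly when it is not transported. Fix a generic value of $J^2$; then $I$ is locally constant. Now $C=\text{const}/(\zeta^2+\delta')$, and $(\zeta^2B)^2=\zeta^2\left((n^2-\zeta^2)C-J^2\right)$ is not a square in $\C(\zeta^2)$. So \eqref{quad2} forces $\beta=0$, whence $\alpha\gamma\ne0$. It then forces $\delta'=0$ and $(1+\alpha)\gamma=0$. Thus $S$ is a concentric sphere and there is no transport.
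\end{proof}

\begin{lemma}\label{quadric}
Let a generic ray meet a quadric at $P$ and $P_1$, and let $\sigma$ be the reflection at $P$. Let $\delta\neq0$, and let $f(P)$ be a nonempty product of distinct admissible forms in $I+\delta\psi(P)$.
\begin{enumerate}
\item[(a)] On the fiber at $P$, the zeros of $f(P)$ are simple and do not include the line $c=0$. Each $K$-irreducible component is $\sigma$-invariant or a line $c=\text{const}$.
\item[(b)] Neither $f(P)f(P_1)$ nor $If(P)f(P_1)$ is congruent in $L$ to $1$ or to the class of a quadratic left simple extension.
\item[(c)] For no $\delta'\ne0$ is $f(P_1)\,\sigma f(P_1)$ congruent in $L(P)$ to a product, possibly empty, of admissible forms in $I+\delta'\psi(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Distinct forms have no common component, since $(J^2,I)$ is a finite map of the fiber. For $s=0$ the form is $c^2+\delta\psi-t$, and the assertions are clear. For $s\ne0$, on its zero set $c^2$ and $\xi^2$ are linear in $J^2$, with leading coefficients $s$ and $-(\psi+s\rho)$. The polynomial $\psi+s\rho$ in $z$ has discriminant $4\kappa(1+s)(1+\alpha+s)\neq0$, so it is not a square. Hence none of $c^2,\xi^2,c^2\xi^2$ is a square in $K(J^2)$, and the zero set is reduced and irreducible.

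(b) Let $\mathcal C=\mathcal C_s$ be the conic of one of the factors. Multiply each factor by $a$. The product is then regular near $a=0$, and its restriction to that plane vanishes at least twice along $\mathcal C$. By (S3), it suffices to show that the product has no multiple component containing $\mathcal C$.

Both $P$ and $P_1$ move along $\mathcal C$, because $\mathcal C$ is not a line. So by (a), a multiple component would be common to a factor at $P$ and a factor at $P_1$, both with this value of $s$. Then $\psi(P)-\psi(P_1)$ is constant on it. On $\mathcal C$, the bracket in \eqref{quad} equals $-s(C+B^2)$, and $C+B^2$ is a nonconstant polynomial in $B$. So $P=P_1$ at some point of $\mathcal C$, and the constant is zero. But $\psi(P)=\psi(P_1)$ holds only on $\Gamma_0$, which is excluded by (a), and on the plane $\alpha B=\beta A$, which does not contain $\mathcal C$.

(c) Otherwise, by (a), the curves of the fiber at $P$ where $f(P_1)$ has odd order form a $\sigma$-invariant set, apart from lines $c=\text{const}$. Let $\mathcal H$ be the union of the complexes over which $f(P_1)$ has odd order at some place. Its preimage in the fiber consists of these curves and the zeros of $f(P)$. By Lemma \ref{mirror}, $\mathcal H$ satisfies an equation $\phi(J^2,I)=0$ with constant coefficients. So the curve $\phi=0$ contains a line $I+\delta\psi(P)=sJ^2+t$. This is impossible, since $\psi$ is not constant.
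\end{proof}

\begin{lemma}\label{spherical}
Let $g$ be a flip of a spherical group $E_j$, and $\Delta$ the class of a quadratic subextension of $N_{j+1}$. Then $\Delta\, g\Delta$ is not congruent in $E_j$ to $1$ or to the class $h$ of a quadratic left simple extension of $L_{j-1}$.
\end{lemma}
\begin{proof}
Over the algebraic closure of $\C(m,J^2)$, $\Delta$ is a Laurent polynomial in $e_+$ with simple nonzero roots. It has at least one, by Lemma \ref{leading}. Choose a degree on this closure for which $\deg m=1$ and $J^2/m^2$ has a nonconstant residue. The $r_i$ are independent square roots, so we can also arrange that $\deg\omega_i^{k_i}=-|k_i|$ for all $i$.

Since $\Delta$ is invariant under $(m,e)\mapsto(-m,-\bar e)$, the degrees of its roots are symmetric about zero. Let $N_0\geq0$ be the largest. In the variable $e_-$, the largest degree of a root of $\Delta$ is $N=N_0+\sum|k_i|\ge2$, by \eqref{sphere}. If $g$ flips $r_i$, the largest for $g\Delta$ is $N-2|k_i|$. So $\Delta\,g\Delta$ has a simple root of degree $N$. It remains to show that this is not a root of $h$.

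Lemma \ref{deep} applies to the corresponding ray. In particular $\zeta$ is not constant on it. The nondirectional components of $h=0$ are (transported) tangent complexes of quadrics or spheres. By \eqref{quad} and \eqref{branch}, their equations have the form
\[
\text{const}-2\beta B+\left[B^2+(1+\alpha)C\right]+O(a)=0 .
\]
The bracket has degree exactly $2-2N$, because $C/B^2$ has a nonconstant residue. The nonzero terms thus have distinct degrees, and the equation fails.
\end{proof}

\begin{lemma}\label{descent}
Let $F^\circ\subset F\subset F'$ be finite extensions, where $F/F^\circ$ is Galois and its group $\mathfrak G$ is a $2$-group. Let $Y\not\subset F$ be a minimal subextension of $F'/F^\circ$. Then $YF$ is generated by minimal subextensions of $F'/F$. If the Galois closure $M$ of $YF/F$ contains a quadratic extension of $F$, then it contains one, $F(\sqrt\Delta)$, such that $\Delta\,g\Delta$ is a square in $F$ for all $g\in\mathfrak G$.
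\end{lemma}
\begin{proof}
The extension $YF/Y$ is Galois with group $\mathfrak G$. The compositum $Z$ of the minimal subextensions of $YF/F$ is stable under this group, so $Z=(Z\cap Y)F$. By minimality, $Y\subset Z$. Next, $M$ is Galois over $F^\circ$, so $\mathfrak G$ acts on the $\mathbb F_2$-vector space of square classes of $F$ that become trivial in $M$. A $2$-group acting on a nonzero such space fixes a nonzero vector.
\end{proof}

\subsection{Proof of Theorem \ref{alg}}
We use induction on $\ell$. Applied to shorter systems read backwards, the theorem gives:
\begin{enumerate}
\item[(B1)] For $j\le \ell$, the minimal subextensions of $F_{j-1}/L_{j-1}$ are left simple.
\item[(B2)] If $E_j$ is a spherical group and $j<\ell$, those of $F_j/E_j$ are $E_jY$ with $Y/L_{j-1}$ left simple.
\item[(B3)] If $E_j$ is an asphere and $j<\ell$, those of $F_j/K_jL_j$ are generated by square roots of products of admissible forms in $I_-$.
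\end{enumerate}

\emph{Step 1: disjointness.} Let $\tilde N_j$ be the Galois closure over $L_{j-1}$ of $E_j$ if this is an asphere with $d\geq3$, and of $H_j$ otherwise. It contains $N_j$. We claim that, if $E_j$ is not repeated, $\tilde N_j$ is linearly disjoint from $F_{j-1}$ over $L_{j-1}$. Otherwise it contains a left simple extension $W$, by (B1).

If $E_j$ is a plane group, then $E_{j-1}$ is not, so $W$ branches along a tangent complex. But $\tilde N_j$ branches only along directional complexes and transports of pencils and tangent complexes. This contradicts Lemma \ref{transport}.

In the other cases, $W$ branches along a tangent complex belonging to $E_j$, or along $\Gamma_{-\delta}$. The second is excluded by (S3). In the first, (S2) and Lemma \ref{transport} show that $E_{j-1}$ is not a plane group and has the same tangent complex. Then $E_j$ is repeated, or the two elements are concentric spherical groups. Both are excluded, and the claim follows.

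Now let $E_j$ be repeated with $d\ge3$, and let $P$ be the point of incidence on $E_{j-1}$. The other $d-1$ points and their quantities $c_+$ generate a Galois extension of $L_{j-1}(P)$ with group $\mathfrak B_{d-1}$. This extension does not contain the quantity $c_-$ of $E_{j-1}$. Indeed, if the two outer indices are equal, this follows from the group being $\mathfrak B_d$. If they differ, $c_-$ branches along a complex $\Gamma_\theta$ with $\theta\ne0,-\delta$. By (B3), the extension is linearly disjoint from $F_{j-1}$. So the Galois closure of $F_j/F_{j-1}$ has group $\mathfrak B_{d-1}$.

\emph{Step 2: proof of (i).} Only $j=\ell$ is new, and Step 1 settles it unless $E_\ell$ is a quadric. For a quadric, suppose that $I_+$ is a square in $F_{\ell-1}K_\ell$. If $E_\ell$ is not repeated, the norm of $I_+$ is a square in $F_{\ell-1}$, contrary to (B1) and Lemma \ref{quadric}(b). If it is repeated, let $\sigma$ be the reflection at $E_{\ell-1}$. By (B3), $I_+$ is congruent in $K_{\ell-1}L_{\ell-1}$ to a $\sigma$-invariant element. So $I_+\,\sigma I_+$ is a square, contrary to Lemma \ref{quadric}(c).

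We now prove (iii) and (ii) by descending induction on $j$.

\emph{Step 3: proof of (iii).} Let $Y\ne F_j$ be minimal over $F^\circ=F_{j-1}K_j$; then $j<\ell$. Apply Lemma \ref{descent} with $F=F_j$, where the flip acts on $K_jL_j$ as $\sigma$. If $E_{j+1}$ is a repeated quadric, then (iii) for $j+1$ and (B3) contradict Lemma \ref{quadric}(c).

Otherwise $M\subset F_jN_{j+1}$, by (ii) for $j+1$. By Step 1 and (S1), we obtain the class $\Delta$ of a quadratic subextension of $N_{j+1}$ such that $\sqrt\Delta\in M$ and $\Delta\,\sigma\Delta$ is a square in $F_j$. (If $E_{j+1}$ is repeated with $d\ge3$, then $M/F_j$ has group $\mathfrak S_{d-1}$, and the discriminant of the remaining points is congruent to that of all $d$ points.) By (B3) and Lemma \ref{quadric}(a), Lemma \ref{mirror} applies to $\{\Delta=0\}$.

By (S3), $E_j$ must be a quadric. By Lemma \ref{leading}, the leading complex of $\Delta$ comes from a quadric too. So $N_{j+1}$ is abelian and $M=YF_j$. The polynomial $G\in\C[J^2,I_+]$ of Lemma \ref{mirror} has as its trace the dual conic of a quadric, counted once. Each linear factor of the leading form of $G$ contributes a nonempty curve to the trace. So $G$ is, up to a constant factor, an admissible form.

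Such a form is irreducible on $\cR$: it is linear in $m^2$ with a nonzero coefficient in $\C[\zeta]$, and $(\zeta^2B)^2$ has a nonzero constant coefficient. Hence we may take $\Delta=G\in F^\circ$. The nontrivial automorphism of $YF_j/Y$ fixes $\sqrt\Delta$ or $\sqrt{\Delta I_+}$, and that element generates $Y$.

\emph{Step 4: proof of (ii).} Let $Y$ be minimal over $F_{j-1}$.

If $E_j$ is a plane group, Lemma \ref{descent} gives $Y\subset F_jH_{j+1}=F_{j-1}H_j$, and Step 1 finishes the proof.

If $E_j$ is a spherical group and $Y\not\subset F_j$, then Lemma \ref{descent}, (S1) and Step 1 give a class $\Delta$ from $N_{j+1}$ with $\Delta\,g\Delta$ a square in $F_j$ for every flip $g$. This contradicts (B2) and Lemma \ref{spherical}. So $Y\subset F_j$, and Step 1 applies again.

If $E_j$ is a quadric that is not repeated and $Y\ne F_{j-1}K_j$, apply Lemma \ref{descent} to $F=F_{j-1}K_j=F_{j-1}(\sqrt{I_-})$. By (iii), some product $f(P)f(P_1)$ is a square in $F$. This contradicts (B1) and Lemma \ref{quadric}(b).

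Finally let $d\ge3$, and put $F^\circ=F_{j-1}K_j$. The Galois closure $N$ of $F_j/F_{j-1}$ has group $\mathfrak B_{d'}$, with $d'=d$ or $d-1$. Over $F^\circ$ its group is $\mathbb Z/2\times\mathfrak B_{d'-1}$. So $N=F_jN'$, where $N'$ is the fixed field of the first factor and $c_+\notin N'$. By (iii), $N'\cap F_\ell=F^\circ$, and hence $N\cap F_\ell=F_j$.

The only proper intermediate field of $F_j/F_{j-1}$ is $F^\circ$, because $\mathfrak B_{d'}$ has only one nontrivial block system on its $2d'$ letters. If $Y\ne F^\circ$, then $Y\cap N=F_{j-1}$, so $Y$ is linearly disjoint from $N$. Thus $YF^\circ$ is a proper extension of $F^\circ$ not containing $c_+$, contrary to (iii). \qed

\section{A change of sign destroys the image}\label{sec:flip}

\begin{theorem}\label{flip}
Let $E$ be an asphere or a nontrivial spherical group, followed by a nontrivial plane group or by nothing. Let $R$ be the point where the resulting ray meets a surface. If there is no plane group, assume that this surface is neither the asphere $E$ nor a sphere concentric with the group $E$. Let $g$ be a differential embedding of $\cF$ into a differential extension $\cF'$ that restricts to a flip of $E$. Then $gR$ is not linked to $R$.
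\end{theorem}

\begin{proof}
We work in $\cF'$ and suppose that $gR$ has coordinates in $\cK(R)$. Let $Q$ be the ray leaving $E$. Then $Q(z_1)=\rho_R$, where $z_1=\lambda z_R+\mu$, with $\lambda=1$ and $\mu=0$ if there is no plane group.

\emph{Case 1: $E$ is an asphere $S$.} By Lemma \ref{pencil}, its point $P=(z,\rho)$ is not linked to $R$; in particular $z_1\ne z$. A derivation killing $P$, $R$ and $\zeta$ therefore kills $Q$, and so it is zero. Hence $\zeta$ is transcendental over $\cK(P)\cK(R)$, and we can take a place over this field at which $\zeta=\infty$.

By \eqref{branch}, $Q$ specializes to the straight line in the $(z,w)$ plane through $P$ and a point $R_1$, obtained from $R$ by a map $z\mapsto\pm z+\mu_0$. This line is not defined over $\cK(P)$. Otherwise it would be constant by linear disjointness, and it would contain $S$. So by \eqref{refl}, $y^*$ has a finite nonzero value and $\zeta^*=\infty$. The reflected ray $gQ$ therefore specializes to a line through $P$ and a point $R_2$, obtained in the same way from $gR$.

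Write $R_i=(\hat z_i,\hat w_i)$, and let $D_i=\hat w_i-w-w'(\hat z_i-z)$. The two values of $y$ are $D_i/(\hat z_i-z)$. Differentiate in $z$ with $\cK(R)$ fixed. Since $D_i'=-w''(\hat z_i-z)$, formula \eqref{refl} gives
\[
\left(\log\frac{D_1D_2}{\psi}\right)'=-w''\left(\frac1y+\frac1{y^*}+\frac{\rho'}{2\psi}\right)=0 .
\]
So $h=D_1D_2/\psi$ lies in $\cK(R)$. The tangent line $(B,C)=(w'/2,w-zw')$ of $S$ thus satisfies
\[
(\hat w_1-2B\hat z_1-C)(\hat w_2-2B\hat z_2-C)-h\,(C+B^2)=0 .
\]
The dual curve of $S$ is not contained in a line, so it lies on at most one conic. By linear disjointness, the left side is a multiple of a polynomial with constant coefficients. The product of the two linear factors is then a singular member of a constant pencil of conics containing $C+B^2$. There are finitely many such members, so $R_1$ is constant. This is a contradiction.

\emph{Case 2: $E$ is a spherical group and $g$ flips $r_i$.} The elements $\zeta,B$ are algebraically independent over $\cK(R)$. Let $\Lambda$ be the algebraic closure of $\cK(R)(\zeta)$. In $\Lambda(B)$,
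\[
r_i^2=b_i^2-n^2(\rho_R+z_1^2)+\zeta^2(B+az_1)^2 .
\]
If this were a square, $(z_1,\rho_R)$ would be a point of a concentric sphere linked to $R$. Lemma \ref{pencil} and the hypothesis exclude this.

Take the Gauss degree on $\Lambda(B)$ that is trivial on $\cK(R)$ and has $\deg\zeta=1$, $\deg B=0$. For each of its extensions, $\deg m=1$, $\deg J^2\leq2$, $\deg e_+=\pm1$ and $\deg\omega_i=\pm1$. An automorphism over $\Lambda(B)$ changing the sign of $r_i$ reverses exactly one of the last two signs. So we can choose the extension, and the sign of $m$, so that $e_+\omega_i^{-2k_i}$ has degree $1+2|k_i|$.

By Lemma \ref{deep}, $gQ$ specializes to the line $w=0$. By \eqref{branch}, $gR$ satisfies an equation $\rho+(z-z_0)^2=0$ with $z_0\in\C$, and hence so does $R$. No power series $z=h(\rho)$ satisfies this equation.
\end{proof}

\section{Changing signs when the faces are arbitrary}\label{sec:trans}

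\begin{theorem}\label{general}
In any reduced system, each flip of $E_j$ extends to an automorphism of $F_j$ fixing $F_{j-1}$, and then to a differential embedding of $\cF$ into a differential extension of $\cF$.
\end{theorem}

\begin{proof}
The second assertion follows from the first. Indeed, $F_j$ is algebraic over a differential subfield fixed by the automorphism, so the automorphism is differential, and differential fields can be amalgamated.

Let $\cN$ be the kernel of the map $\Omega_{\cF/\C}\to\cF^3$ that takes a K\"ahler differential $df$ to the gradient of $f$. Lie derivatives along derivations define an integrable connection on $\cN$. For a transcendental asphere $E_j$, let $\cN_j^0=\cN\cap\Omega_{K_j/\C}\neq0$, and let $\cN_j$ be its $\cF$-span. For the other elements put $\cN_j=0$. Each $\cN_j$ is stable under the connection, and a derivation that kills $K_j$ kills $\cN_j^0$.

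\emph{Step 1: the theorem holds if the sum of the $\cN_j$ is direct.} The differentials of $L_{j-1}$ span a complement of $\cN$. At a transcendental asphere this complement contains $d\rho-Q'(z)\,dz$. So the differentials of $E_j$ span the sum of this complement and $\cN_j$, and the same holds with $L_j$ in place of $L_{j-1}$. Directness therefore implies that $E_j$ and $F_{j-1}$ are algebraically independent over $L_{j-1}$.

Let $E_j$ be transcendental. The functions $1,z,z^2,\rho$ define a map with two-dimensional image, so $K_jL_{j-1}$ is regular over $L_{j-1}$ by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}. If $E_j$ were not regular over $L_{j-1}$, then $c_-^2+\delta\psi$ would be congruent to a nonconstant squarefree polynomial on $\cR$. Its zeros on the fiber would be lines $c=\text{const}$. By Lemma \ref{mirror} they would lie in levels of $J^2$, contrary to \eqref{pyth}. So $E_j$ is regular over $L_{j-1}$, and likewise over $L_j$. It is therefore linearly disjoint from $F_{j-1}$, and its flip extends.

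We next show, by induction over the transcendental elements, that $F_j$ is regular over $L_j$. Let $F$ be the field of the maximal string of algebraic elements just before $E_j$, or $L_{j-1}$ if there is none. By induction $F_{j-1}$ is regular over $F$, so $F_j$ is regular over $FE_j$. Let $Y\subset F_j$ be a nontrivial finite extension of $L_j$. Then $YE_j=Y_1E_j$ for a nontrivial subextension $Y_1$ of $F/L_{j-1}$.

The automorphism $c_-\mapsto-c_-$ of $E_j$ fixes $L_j$, so it extends to $YE_j$. Since $E_j$ branches over the incident fiber only along lines $c_-=\text{const}$, Lemma \ref{mirror} applies to the branch locus of $Y_1$. That locus thus consists of levels of $J^2$. But $Y_1$ contains a left simple extension, by Theorem \ref{alg}(ii), and this contradicts (S3).

Consequently, the field of each maximal string of algebraic elements is linearly disjoint from the field of everything before it. Its flips extend by Theorem \ref{alg}(i).

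\emph{Step 2: the sum is direct.} Otherwise pass to a shortest string of consecutive elements for which it is not, and call it $E_1,\dots,E_\ell$. Its end elements are transcendental; let $P$ and $R$ be their points. The module of relations
\[
\mathcal M=\Big\{(\eta_j)\in\bigoplus\cN_j:\ \sum\eta_j=0\Big\}
\]
injects into $\cN_1$ and into $\cN_\ell$. We claim that it has a nonzero element with all $\eta_j\in\cN_j^0$.

This is clear if $P$ and $R$ are linked, since then $K_1=K_\ell$. Otherwise take coordinates that include $\rho_P$ and $\rho_R$. Each coordinate derivation $\partial$ kills $K_1$ or $K_\ell$. Given $0\ne\eta\in\mathcal M$, the corresponding components of the iterates $\partial^i\eta$ stay in a finite-dimensional space. By injectivity, a monic operator in $\partial$ annihilates $\eta$. So $\eta$ and all its derivatives span a finite-dimensional connection, which has a nonzero horizontal element. The coefficients of its $j$th component in a basis of $\cN_j^0$ are killed by all derivations killing $K_j$, so they lie in $K_j$. This proves the claim.

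Let $E_i$ be the last element before $E_\ell$ that is not a plane group. By minimality and Step 1, a flip of $E_i$ extends to an embedding $g:\cF\to\cF'$ fixing every $K_j$ with $j<\ell$. The relation gives $g\eta_\ell=\eta_\ell$. By Theorem \ref{flip}, $R$ and $gR$ are not linked. So the fields $\cK(R)$ and $\cK(gR)$, formed in $\cF'$, are linearly disjoint over its constants $\C'$. Their differentials span independent subspaces of $\Omega_{\cF'/\C'}$, and hence $\eta_\ell$ vanishes there. Since $\cF$ and $\C'$ are linearly disjoint over $\C$, we get $\eta_\ell=0$, a contradiction.
\end{proof}

\section{Solution of the perfect imaging problem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a formal counterexample to (a) or (b) with $k$ minimal, and write $R=P_{k+1}$. Two consecutive equal surfaces can be merged or deleted, and a trivial plane group can be deleted. A trivial spherical group can be deleted if we undo its dilation on everything after it and scale the later indices inversely. These operations preserve $V$ and stigmatism, so the system is reduced. Likewise, if $k\ge1$, then $S_1\neq S_0$ and $S_k\ne S_{k+1}$.

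Suppose that $k=0$ or that $S_1,\dots,S_k$ are all planes. In case (a), Lemma \ref{pencil} gives $V=0$. In case (b), $q$ is conserved, and $\rho_R$ and $|q|^2$ are independent. Both contradict our choice. So there is a last surface $S_i$, $1\le i\le k$, that is not a plane.

Make $S_{k+1}$, and $S_0$ in case (a), into refracting surfaces by placing media with generic indices outside them. The enlarged system is reduced. If one of these two surfaces is a sphere, the new medium contributes to its group an \emph{auxiliary} root with exponent $\pm1$. Let $E$ be the element containing $S_i$.

If $E$ is a spherical group, it has a root that is not auxiliary. This follows from $\sum k_i=0$ if it has at most one auxiliary root. If it has two, it follows from $V\ne0$, because $V$ is then the sum of the terms $-k_ir_i$ over the other roots.

Take the flip of such a root, or the flip of $E$ if it is an asphere, and extend it to an embedding $g$ by Theorem \ref{general}. Then $g$ fixes $P_0$ in case (a), and the incident ray in case (b). Since $R$ is linked to the object, so is $gR$. Hence $gR$ is linked to $R$.

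This contradicts Theorem \ref{flip}, unless $S_{k+1}$ belongs to the spherical group $E$. In that case, let $\omega$ correspond to the last auxiliary root, and put $e_R=e_+/\omega$ and $\bar e_R=\bar e_+\omega$. Up to a common constant factor,
\[
z_R=e_R+\bar e_R,\qquad gz_R=\chi e_R+\chi^{-1}\bar e_R,
\]
where $\chi$ is a nonconstant function of $m$. Since $m,e_R,\bar e_R$ are coordinates, these two functions have independent gradients. This contradiction proves (a) and (b).

For (c), suppose that there are systems as in the statement, with $k$ surfaces, that are stigmatic to arbitrarily high orders. Each Taylor coefficient of the ray map is an algebraic function of the indices and of finitely many coefficients of the $h_j$. So an ultraproduct of these systems is a formal system over an ultrapower of $\mathbb R$. It is stigmatic to all orders, and it has $V\neq0$ or its object at infinity. The ultrapower is a real closed field whose algebraic closure is isomorphic to $\C$. The proof above used no convergence, and it used the order of $\mathbb R$ only to choose square roots. It therefore applies and gives a contradiction.
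\end{proof}

\subsection{Example 1.} Let a sphere of radius $1$ separate the indices $n_0$ and $n_1$. The concentric sphere of radius $n_1/n_0$ is imaged sharply onto the sphere of radius $n_0/n_1$; these are the classical aplanatic spheres \cite[Section 4.2]{BW}. The object and the image lie on the same side of the center. The terms $k_ir_i$ cancel and $V=0$, so the case allowed by Theorem \ref{main}(a) does occur.

\subsection{Example 2.} Take a biconvex lens with concentric faces of radii $R_1,R_2$, where $n_0R_1=n_1R_2$ and $n_1R_1=n_2R_2$. It is a trivial spherical group, so it preserves directions. Followed by a plane face leading back into the index $n_0$, it multiplies $q$ by $n_2/n_0$. This gives a perfect telescope, which we believe to be classical. So in Theorem \ref{main}(b) the image must be at a finite distance.

\section{Conclusion}
A rotationally symmetric system of homogeneous lenses that forms a real image always has a nonzero aberration coefficient, whatever the number and shapes of its faces. The order of the first such coefficient is bounded in terms of the number of faces, although the proof gives no explicit bound. The theorem does not cover mirrors, faces without a common axis, or families of rays that stay away from the axial ray.

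\end{document}
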